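\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Temperature and stability in Kolmogorov-Nagumo thermostatistics:
Sharp criteria for finite and macroscopic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on a Kolmogorov-Nagumo average
for temperature to increase with energy, whatever the spectrum. In the
extensive theory based on R\'enyi's entropy this property can fail only on
one side of a special temperature. On that side, the temperature of a
classical finite-range spin system has a thermodynamic limit if and only if
its excitation energies are incommensurate. Otherwise it approaches an
explicit periodic function of energy. For the Ising chain and $\alpha<1$ we
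find the exact Diophantine condition on the magnetic field under which the
specific heat converges as well.
\end{abstract}

\maketitle

The Kolmogorov-Nagumo (KN) average of a random variable with values $x_k$
and probabilities $p_k$ is
\begin{equation}
\langle x\rangle_\phi=\phi^{-1}\Big(\sum_kp_k\phi(x_k)\Big),
\end{equation}
with $\phi$ continuous and strictly monotonic \cite{K,N}. By averaging
$-\ln p_k$ with an exponential $\phi$, R\'enyi \cite{R} obtained the
entropies
\begin{equation}
I_\alpha=\frac{1}{1-\alpha}\ln\sum_kp_k^\alpha,
\qquad \alpha>0,\quad\alpha\neq1.
\end{equation}
Naudts and Czachor \cite{NC1,CN,NC2} proposed to average energy in the same
way. In their thermostatistics the entropy $S(U)$ is the maximum of
$I_\alpha$ under the constraint
\begin{equation}
\sum_kp_k\psi(E_k)=\psi(U),\qquad \psi(E)=\phi(\beta_0E),
\label{constraint}
\end{equation}
where $\beta_0>0$ is a constant, and physical temperature is defined by
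\begin{equation}
1/T=\rd S/\rd U.
\label{temp}
\end{equation}
The other entropies admitted by the formalism are increasing functions of
$I_\alpha$. They give the same states and, with the prescription of
\cite{NC2}, the same $T$. The choice
\begin{equation}
\psi(E)=e^{\gamma E}/\gamma,\qquad\gamma=(1-\alpha)\beta_0,
\label{renyi}
\end{equation}
makes both entropy and energy additive for independent systems. We call it
the R\'enyi case.

These authors determined the equilibrium states and left two questions open.
One is whether $T$ always increases with $U$ (\cite{NC2}, Sec.~3.4). The
other is the thermodynamic limit, which they expected to exist and for which
they suggested the Ising chain as a test \cite{NC1}. Later work established
the Legendre structure of the theory \cite{SMW} and developed the
thermodynamics of the particular equilibrium state that has the Boltzmann
form \cite{MKR,Korbel}. Large systems have been treated with a {\it linear\/}
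energy constraint \cite{PB,BL,GCCB}. To our knowledge the first question has
remained unanswered, and the behavior of (\ref{temp}) in large systems with
the constraint (\ref{renyi}) is not known.

Below we answer the first question for general $\phi$, and the second for
temperature and heat capacity in the range where the first has a negative
answer. The results are labeled (I)--(IV). Their common theme in the R\'enyi
case is that the equilibrium state resolves the spectrum on the fixed scale
$1/|\gamma|$, however large the system is. Macroscopic quantities therefore
remain sensitive to arithmetic properties of the energy levels.

Consider a system with finitely many states and at least two distinct
levels, the lowest being $E_-$. Let $\psi$ be twice continuously
differentiable with $\psi'>0$. Only positive temperatures are considered. A
system is called {\it stable\/} if $T$ is a nondecreasing function of $U$.
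We write
\begin{equation}
n=\frac1{1-\alpha},\qquad m=\frac{\alpha}{1-\alpha}=n-1,
\end{equation}
and $x_k=\psi(E_k)$, $x=\psi(U)$. The function $\sum_kp_k^\alpha$ is strictly
concave for $\alpha<1$ and strictly convex for $\alpha>1$, so the Kuhn-Tucker
conditions characterize the equilibrium state. They give (\cite{NC2},
Eq.~(43))
\begin{equation}
p_k\propto[z_k]_+^{-n},\quad z_k=1+\frac{x_k-x}{\tau},\quad
\tau=mT\psi'(U),
\label{state}
\end{equation}
where $[z]_+=\max(z,0)$. For $\alpha<1$ all $z_k$ are positive. For
$\alpha>1$ the states with $z_k\le0$ are empty.

Let $\langle\cdot\rangle$ be the linear average with weights $p_k$, taken
over occupied states. The constraint says that $\langle z\rangle=1$. Hence
$V=\langle1/z\rangle-1$ is positive by Jensen's inequality. Put $\xi=x-\tau$
and $Q_j=\sum_k|x_k-\xi|^{-j}$, again summing over occupied states. Then
$|\tau|=Q_m/Q_n$ and $1+V=Q_mQ_{n+1}/Q_n^2$. Differentiation gives
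\begin{equation}
\frac{\rd\tau}{\rd\xi}=m-n(1+V),\qquad\frac{\rd x}{\rd\xi}=-nV,
\label{xi}
\end{equation}
and consequently
\begin{equation}
m\frac{\rd T}{\rd U}=1+\frac{1-\alpha}{V}-\tau\frac{\psi''(U)}{\psi'(U)^2}.
\label{heat}
\end{equation}
For $\alpha>1$ one has to exclude the finitely many energies at which a new
level becomes occupied; $T$ is continuous there.

Fix $E_+>E_-$ and let $A_\pm=|\psi(E_\pm)-\psi(U)|$. Formula (\ref{heat})
leads to the following criterion.

\smallskip
(I) {\it Let $\alpha<1$. All systems with lowest level $E_-$ and no level
above $E_+$ are stable if and only if, for all $U\in(E_-,E_+)$,
\begin{equation}
\frac{\psi''(U)}{\psi'(U)^2}\le\min_{\tau\ge A_-}
\Big[\frac\alpha\tau+(1-\alpha)\frac{\tau+A_+-A_-}{A_+A_-}\Big].
\label{crit}
\end{equation}
In the R\'enyi case this is equivalent to
\begin{equation}
\tanh^2\frac{\gamma(E_+-E_-)}{4}\le1-\alpha.
\label{width}
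\end{equation}
If $\alpha>1$, then for every $\psi$ and every $E_-<E_+$ some system with
just these two levels is unstable.}
\smallskip

Assume first $\alpha<1$. The $z_k$ lie between $z_\pm=1\pm A_\pm/\tau$, and
$z_->0$ means that $\tau>A_-$. From
$\langle(z-z_-)(z_+-z)/z\rangle\ge0$ and $\langle z\rangle=1$ one finds
\begin{equation}
V\le\frac{A_+A_-}{(\tau-A_-)(\tau+A_+)},
\label{V}
\end{equation}
with equality if $E_\pm$ are the only levels. Inserting (\ref{V}) into
(\ref{heat}) shows that (\ref{crit}) is sufficient. Conversely, a given pair
$(U,\tau)$ is realized by a two-level system whose degeneracies have the
ratio $(A_-/A_+)(z_+/z_-)^n$. This ratio is rational for a dense set of
$\tau>A_-$, so (\ref{crit}) is also necessary.

In the R\'enyi case $\psi''/\psi'^2=1/x$. Put $x_\pm=\psi(E_\pm)$ and
$\eta=\tau-x$. For $\eta\le0$ the right-hand side of (\ref{heat}) is
positive. For $\eta>0$ the condition to be satisfied factorizes,
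\begin{equation}
1-\alpha\ge\frac{(x-x_-)(x_+-x)}{x}\cdot\frac{\eta}{(\eta+x_-)(\eta+x_+)}.
\end{equation}
The two factors are maximal at $x=\sqrt{x_+x_-}$ and $\eta=\sqrt{x_+x_-}$,
where they equal $(\sqrt{x_+}-\sqrt{x_-})^2$ and
$(\sqrt{x_+}+\sqrt{x_-})^{-2}$. This gives (\ref{width}).

For $\alpha>1$ the same two-level systems realize a dense set of
$\tau<-A_+$, with equality in (\ref{V}). Let $U\to E_+$ and
$|\tau|/A_+\to1$. Then $\tau\to0$ and $V\to\infty$, so that
$\rd T/\rd U\to1/m<0$. This completes the proof of (I).

The minimum in (\ref{crit}) is attained at the larger of $A_-$ and
$\sqrt{mA_+A_-}$. It decreases to $(1-\alpha)/A_-$ as $A_+\to\infty$. Thus,
for $\alpha<1$ and $\psi$ unbounded above, all systems with lowest level
$E_-$ are stable exactly when $[\psi(E)-\psi(E_-)]^\alpha$ is concave for
$E>E_-$. Linear averages pass this test and exponential ones do not.

From now on we consider the R\'enyi case and write $b=\alpha\beta_0=m\gamma$
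and $B=1/T$. The last term of (\ref{heat}) equals $-bT$. Since $m$ and
$1-\alpha$ have the same sign, $\rd T/\rd U$ can be negative only if $B$ lies
in the interval
\begin{equation}
\cB=\begin{cases}(0,b)&\text{if }\alpha<1,\\
(b,\infty)&\text{if }\alpha>1.\end{cases}
\end{equation}
The Boltzmann state $p_k\propto e^{-\beta_0E_k}$ of \cite{NC1,MKR} sits at
the endpoint $B=b$.

Inside $\cB$ the theory has a simple parametrization. Let $\vs$ be the sign
of $1-\alpha$ and define $\mu$ by
\begin{equation}
U=\mu+\frac1\gamma\ln\frac{B}{|b-B|}.
\label{mu}
\end{equation}
Then (\ref{state}) becomes $z_k=|1-B/b|\,(\vs+e^{\gamma(E_k-\mu)})$.
Introduce
\begin{equation}
\Phi(\mu)=\sum_kK(E_k-\mu),\quad K(y)=[\vs+e^{\gamma y}]_+^{-m}.
\end{equation}
This is the number of states below $\mu$, counted with a smooth weight. Using
$\langle z\rangle=1$ and $\langle e^{\gamma(E-\mu)}\rangle=B/|b-B|$ one
obtains
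\begin{equation}
B=\frac{\Phi'(\mu)}{\Phi(\mu)},\qquad
S=\ln\Phi(\mu)-m\ln\Big|1-\frac Bb\Big|.
\label{B}
\end{equation}
Conversely, every real $\mu$ (above the first excited level if $\alpha>1$)
gives an equilibrium state with $B\in\cB$. Since
$\xi=-e^{\gamma\mu}/|\gamma|$, it follows from (\ref{xi}) that $U$ is
strictly increasing in $\mu$. Stability is therefore equivalent to concavity
of $\ln\Phi$. (For $\alpha>1$, $\Phi$ is continuously differentiable and
$\ln\Phi$ is automatically concave between the two lowest levels.)

For ${\rm Re}\,\zeta\in\cB$ the transform
$\hat K(\zeta)=\int K(y)e^{\zeta y}\rd y$ is a beta integral,
\begin{equation}
\hat K(\zeta)=\frac{1}{|\gamma|}\,\Gamma\Big(\frac{b-\zeta}{\gamma}\Big)
\times\begin{cases}
\dfrac{\Gamma(\zeta/\gamma)}{\Gamma(m)}&\text{if }\alpha<1,\\[3mm]
\dfrac{\Gamma(1-m)}{\Gamma(1-\zeta/\gamma)}&\text{if }\alpha>1.
\end{cases}
\label{Khat}
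\end{equation}
It has no zeros in this domain. Let $Z(\zeta)=\sum_ke^{-\zeta E_k}$ be the
ordinary partition function. For $\beta\in\cB$,
\begin{equation}
f(\mu)=\frac{e^{-\beta\mu}\Phi(\mu)}{Z(\beta)\hat K(\beta)}
\label{f}
\end{equation}
is a probability density, with $f'/f=B-\beta$ and
\begin{equation}
\int f(\mu)e^{-i\omega\mu}\rd\mu=
\frac{Z(\beta+i\omega)}{Z(\beta)}\frac{\hat K(\beta+i\omega)}{\hat K(\beta)}.
\label{fhat}
\end{equation}
Hence $f$ is the canonical energy distribution convolved with a fixed
density. Its variance is at least the canonical energy variance
$\sigma_\beta^2$. We can now constrain individual systems of any size,
classical or quantum.

\smallskip
(II) {\it A stable system satisfies, for all $\beta\in\cB$ and real
$\omega\ne0$,
\begin{equation}
\frac{|Z(\beta+i\omega)|}{Z(\beta)}\le
\frac{2\hat K(\beta)}{\sigma_\beta\,|\omega\hat K(\beta+i\omega)|}.
\label{form}
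\end{equation}
In particular, if all level differences are multiples of $\ell$, the system
is unstable as soon as
$\sigma_\beta>\ell\hat K(\beta)/(\pi|\hat K(\beta+2\pi i/\ell)|)$ for one
$\beta\in\cB$.}
\smallskip

Indeed, stability makes $f$ log-concave. The modulus of (\ref{fhat}) is then
at most $\int|f'|/|\omega|=2\max f/|\omega|$. A log-concave density is
bounded by the inverse of its standard deviation (\cite{LV}, Lemma~5.5), so
$\max f\le1/\sigma_\beta$. This proves (\ref{form}). In the commensurate case
its left-hand side equals 1 at $\omega=2\pi/\ell$.

We turn to the thermodynamic limit. Take $N=L^\nu$ classical spins, each with
finitely many values, on a $\nu$-dimensional periodic cube. Let the
Hamiltonian $H$ come from a translation-invariant interaction of finite range
$R$. Denote by $\cD$ the finite set of nonzero energy changes that can result
from changing one spin, and by $G$ the additive group generated by $\cD$.
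Either $G$ is dense in the real line, or $G=\ell\Z$ with $\ell>0$. The
spectrum lies in $Ne_*+G$, where $Ne_*$ is the energy of a fixed constant
configuration.

Let $\Omega_N(E)$ count the configurations with energy at most $E$. We use
two standard facts \cite{Ruelle,Lanford}. Above the ground-state energy
density, $s(u)=\lim N^{-1}\ln\Omega_N(Nu)$ exists and is concave. For
$\beta>0$, $N^{-1}\ln Z_N(\beta)$ converges to
$P(\beta)=\sup_u[s(u)-\beta u]$.

For $G=\ell\Z$ and $\beta\in\cB$ define
\begin{align}
\Phi_\infty(t)&=\sum_{j\in\Z}e^{\beta j\ell}K(j\ell-t)\nonumber\\
&=\frac1\ell\sum_{j\in\Z}\hat K\Big(\beta+\frac{2\pi ij}\ell\Big)
e^{(\beta+2\pi ij/\ell)t},
\label{Phiinf}
\end{align}
where the second form is Poisson's summation formula. With
$B_\infty=\Phi_\infty'/\Phi_\infty$, define $\Theta_\beta$ by
\begin{equation}
\Theta_\beta\Big(t+\frac1\gamma\ln\frac{B_\infty(t)}{|b-B_\infty(t)|}\Big)
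=B_\infty(t).
\label{Theta}
\end{equation}
This is the equation of state (\ref{mu}), (\ref{B}) of the infinite spectrum
$\ell\Z$ with weights $e^{\beta E}$. All sums in the derivation of (\ref{xi})
converge for this spectrum, so the argument of $\Theta_\beta$ increases
strictly with $t$. Thus $\Theta_\beta$ is well defined, continuous and
$\ell$-periodic. It is not constant, because the Fourier coefficients in
(\ref{Phiinf}) do not vanish.

\smallskip
(III) {\it Let $s$ have slope $\beta\in\cB$ at $u$, and let $U_N/N\to u$. If
$G$ is dense, then $1/T_N(U_N)\to\beta$. If $G=\ell\Z$, then
\begin{equation}
\frac1{T_N(U_N)}-\Theta_\beta(U_N-Ne_*)\to0.
\label{osc}
\end{equation}}

There is no restriction on the dimension, and phase transitions are allowed.
In the proofs $c$ and $C$ denote positive constants, independent of $N$, that
may change from line to line.

The first step is a decomposition of the canonical energy distribution, in
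the spirit of \cite{Kesten,DT}. Fix $d\in\cD$. There are two configurations
of a cube of side $2R+1$ which differ only at the center and whose energies
differ by $d$. Place at least $cN$ disjoint such cubes in the lattice, and
call a cube good if it shows one of the two configurations. Given all spins
outside it, a cube is good with probability at least $c$. Hence the number
$M$ of good cubes exceeds $cN$, except with probability $e^{-cN}$. Now
condition on the set of good cubes and on all spins other than their centers.
The centers are then independent, and
\begin{equation}
H={\rm const}+d\,X,
\label{binom}
\end{equation}
where $X$ is binomial with $M$ trials and success probability
$(1+e^{\beta d})^{-1}$. The constants are locally uniform in $\beta$.

The second step is a ratio limit for $\Omega_N$. Fix $\ve>0$. When $X/M$ is
close enough to its mean, consecutive binomial probabilities have a ratio
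within $\ve$ of 1. The remaining values have exponentially small total
probability. Therefore, for large $N$ and every function $0\le g\le1$, the
canonical averages of $g(H+d)$ and $g(H)$ differ by at most $\ve$ times the
latter, plus $e^{-cN}$ with $c=c(\ve)$. Take $g(H)=e^{\beta(H-E)}$ for
$H\le E$ and zero otherwise. Its average is
$F(E)=e^{-\beta E}\Omega_N(E)/Z_N(\beta)$. Since $\cD=-\cD$, we get for all
$E$
\begin{equation}
|F(E\pm d)-F(E)|\le\ve F(E)+e^{-cN}.
\label{step}
\end{equation}

Choose $E_N\in Ne_*+G$ at bounded distance from $U_N$, and put
$r_N(y)=\Omega_N(E_N+y)/\Omega_N(E_N)$. Because $P(\beta)=s(u)-\beta u$, one
has $F(E_N)=e^{-o(N)}$. Applying (\ref{step}) finitely many times gives
$r_N(y)\to e^{\beta y}$ for $y\in G$. (This holds for any positive slope of a
supporting line of $s$ at $u$, so that slope is unique.) As $r_N$ is
monotonic, it converges for all real $y$ to
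\begin{equation}
r(y)=\begin{cases}e^{\beta y}&\text{if $G$ is dense},\\
e^{\beta\ell\lfloor y/\ell\rfloor}&\text{if }G=\ell\Z.\end{cases}
\end{equation}
Moreover, by (\ref{step}) the quantity $F+e^{-cN}/\ve$ grows by at most a
factor $1+\ve$ in each step $\pm d$. Together with monotonicity this gives,
for large $N$ and all $y$,
\begin{equation}
r_N(y)\le Ce^{\beta y+\ve|y/d|}.
\label{dom}
\end{equation}

The last step is an integration by parts,
\begin{align}
\Phi_N(E_N+t)&=-\Omega_N(E_N)\int K'(y)\,r_N(y+t)\,\rd y,\\
\Phi_N'(E_N+t)&=\Omega_N(E_N)\int K''(y)\,r_N(y+t)\,\rd y.
\end{align}
For $\alpha<1$, $K'$ and $K''$ are bounded by $C\min(1,e^{-by})$. For
$\alpha>1$ they vanish for $y>0$, are integrable near $0$, and are
$O(e^{-by})$ as $y\to-\infty$. Since $\beta\in\cB$, the bound (\ref{dom})
with small $\ve$ allows dominated convergence, also along sequences
$t_N\to t$. In the lattice case $r(y)$ is proportional to
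$\sum_{j\ell\le y}e^{\beta j\ell}$. It follows that $B_N(E_N+t)$ converges,
uniformly for bounded $t$, to $\beta$ if $G$ is dense and to $B_\infty(t)$ if
$G=\ell\Z$. By (\ref{mu}), the corresponding $U-E_N$ converges to a
continuous, strictly increasing function of $t$ whose range is the real line.
Hence the value $\mu_N$ belonging to $U_N$ is $E_N+O(1)$, and (III) follows.

Take for example the Ising model with coupling $J\neq0$ and field $h$, in any
dimension. Here $G=4J\Z+2h\Z$, so temperature has a thermodynamic limit in
$\cB$ exactly when $h/J$ is irrational. In zero field it has none. By
(\ref{osc}), $T_N$ then rises and falls by an amount independent of $N$ in
every period. If $(u-e_*)/\ell$ is irrational, Weyl's equidistribution
theorem shows that the limit points of $1/T_N(Nu)$ fill the whole range of
$\Theta_\beta$. Yet (\ref{B}) shows that the mean of $\Theta_\beta$ over a
period is $\beta$, so the oscillation is lost if one differentiates the
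entropy only after taking the limit. It is a property of the equilibrium
state itself, since (\ref{temp}) is the temperature that enters
(\ref{state}).

Convergence of temperature does not yet imply stability. This finer question
can be decided for the Ising chain,
$H=-J\sum_i\sigma_i\sigma_{i+1}-h\sum_i\sigma_i$, when $\alpha<1$. Let
$\lambda=h/2J$ be irrational and let $\|\cdot\|$ denote the distance to the
nearest integer. For $q=1,2,\dots$ put
\begin{equation}
a_q=\frac{q^{n}e^{-2\kappa q}}{\|q\lambda\|^2},\qquad
\kappa=\frac{\pi^2}{4\gamma|J|}.
\label{aq}
\end{equation}

(IV) {\it Let $\beta\in(0,b)$, $u=-P'(\beta)$ and $v=P''(\beta)$. The inverse
specific heat $N\,\rd T_N/\rd U$ at $U_N$ converges for every sequence with
$U_N/N\to u$ if and only if $a_q\to0$. The limit is then the Boltzmann-Gibbs
value $1/(\beta^2v)$. If $a_q$ is unbounded, then for infinitely many $N$ the
heat capacity takes both signs within any prescribed distance of $U_N$.}
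\smallskip

We know already that $\mu_N/N\to u$ and $B_N(\mu_N+t)\to\beta$, uniformly for
bounded $t$. By (\ref{mu}), $\rd U/\rd\mu=1+mB'/[B(b-B)]$. So, whenever
$B_N'\to0$,
\begin{equation}
\frac{\rd T_N}{\rd U}=-\frac{B_N'}{\beta^2}\,[1+o(1)],\qquad B_N'=(\ln f)''.
\label{TB}
\end{equation}

Write $H=-N(J+h)+4Jn_1+2hn_2$, where $2n_1$ is the number of domain walls and
$n_2$ the number of down spins. The sum $\sum e^{-w_1n_1-w_2n_2}$ over all
configurations is $2\pi i$-periodic in $w_1$ and $w_2$. It is the trace of
the $N$th power of a $2\times2$ transfer matrix, which has positive entries
for real $w_1,w_2$. Near any real point its logarithm divided by $N$ is
therefore analytic, and converges uniformly in a fixed complex neighborhood.
Also $v>0$, by (\ref{binom}). Hence there exist $\beta_N\to\beta$ at which
the canonical mean energy equals $\mu_N$. We define $f$ with $\beta_N$ and
invert (\ref{fhat}):
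\begin{equation}
f^{(j)}(\mu_N+t)=\int\frac{\rd\omega}{2\pi}\,(i\omega)^je^{i\omega t}
\chi(\omega)k(\omega),
\label{inv}
\end{equation}
for $j=0,1,2$. Here $\chi(\omega)$ is the canonical average of
$e^{-i\omega(H-\mu_N)}$, and
$k(\omega)=\hat K(\beta_N+i\omega)/\hat K(\beta_N)$.

Divide the $\omega$-axis into equal cells centered at
$\omega_q=\pi q/2|J|$, $q\in\Z$. By Stirling's formula, in the cell $q\neq0$
the modulus $|k(\omega)|$ lies between two constant multiples of
$|q|^{m-1}e^{-2\kappa|q|}$. Next, (\ref{binom}) implies
$|\chi(\omega)|\le e^{-cN}+e^{-cN\sin^2(\omega d/2)}$, and we may take $d=2h$
or $d=2h+4J$. For $\omega=\omega_q+y$ in the cell $q$ one has $|2Jy|\le\pi/2$
and
\begin{align*}
|\sin2Jy|&\le|\sin\omega h|+|\sin\omega(h+2J)|,\\
|\sin\pi q\lambda|&\le|\sin\omega h|+|hy|.
\end{align*}
Therefore, throughout the cell,
\begin{equation}
|\chi(\omega_q+y)|\le2e^{-cN(y^2+\|q\lambda\|^2)},
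\label{chibound}
\end{equation}
with $c$ independent of $q$.

We also need the shape of $\chi$ near a resonance. Let $l$ be the integer
nearest to $q\lambda$, and suppose that $\eta=\sqrt N(q\lambda-l)$ stays
bounded. By periodicity, shifting $\omega$ by $\omega_q$ amounts to shifting
$w_2$ by $\pm2\pi i\eta/\sqrt N$. Expand the logarithm of the transfer-matrix
trace to second order. The term linear in the remaining frequency cancels by
the choice of $\beta_N$, and the term linear in $\eta$ is imaginary. For
fixed $y$ this gives
\begin{equation}
\chi(\omega_q+y/\sqrt N)=e^{i\theta}\big[e^{-Q(y,\eta)/2}+o(1)\big].
\label{gauss}
\end{equation}
Here $\theta$ is real and independent of $y$, and $Q$ is a real quadratic
form with $Q(y,0)=vy^2$. For $q=0$ one has $\theta=\eta=0$.

By (\ref{chibound}), (\ref{gauss}) and dominated convergence, the cell $q=0$
contributes to $\sqrt{2\pi Nv}\,f^{(j)}$ the amounts
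\begin{equation}
1+o(1),\qquad o(N^{-1/2}),\qquad-\frac{1+o(1)}{Nv}
\label{cell0}
\end{equation}
for $j=0,1,2$, respectively. The cells $\pm q$, $q\ge1$, contribute at most
$CW_q/N$, where
\begin{equation}
W_q=Nq^ne^{-2\kappa q-cN\|q\lambda\|^2}=a_q\,\varrho(N\|q\lambda\|^2)
\end{equation}
and $\varrho(y)=ye^{-cy}$.

Suppose $a_q\to0$. We claim that $\sum_qW_q\to0$ as $N\to\infty$. Each term
tends to zero. The $q$ with $\|q\lambda\|\ge1/2q$ have summable $a_q$, so
their total contribution tends to zero. For any other $q$, Legendre's theorem
\cite{Khinchin} shows that $l/q$ reduces to a convergent $l_i/q_i$ of the
continued fraction of $\lambda$. Then $q=jq_i$ and
$\|q\lambda\|=j\|q_i\lambda\|$, which gives
$W_q\le j^ne^{-2\kappa(j-1)}W_{q_i}$. These $q$ thus contribute at most
$C\sum_iW_{q_i}$. Since $\|q_{i+2}\lambda\|\le\|q_i\lambda\|/2$, the sum
$\sum_i\varrho(N\|q_i\lambda\|^2)$ is bounded uniformly in $N$. As
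$a_{q_i}\to0$, the claim follows. So (\ref{cell0}) dominates, $NB_N'\to-1/v$,
and (\ref{TB}) gives the stated limit.

Suppose next that $a_q\ge c$ along a sequence $q\to\infty$. We may assume
that $l/q$ is in lowest terms. Indeed, if $(q,l)=j(q',l')$ then
$a_q\le j^{n-2}e^{-2\kappa(j-1)}a_{q'}\le Ca_{q'}$, and $q'\to\infty$ because
$\lambda$ is irrational. Choose
\begin{equation}
N=\lfloor\|q\lambda\|^{-2}\rfloor,
\end{equation}
which is exponentially large in $q$. For $0<q'<2q$, $q'\ne q$, one has
$\|q'\lambda\|\ge1/q-2\|q\lambda\|\ge1/2q$, so the sum of these $W_{q'}$
tends to zero. The $W_{q'}$ with $q'\ge2q$ add up to
$O(a_qe^{-2\kappa q})$. In the cells $\pm q$ we use (\ref{gauss}) with
$|\eta|\to1$. There $k(\omega_q+y/\sqrt N)/k(\omega_q)\to1$, because the
logarithmic derivative of (\ref{Khat}) is $O(\ln q)$. By dominated
convergence the cell $q$ contributes to (\ref{inv})
\begin{equation*}
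\frac{(i\omega_q)^je^{i\omega_qt+i\theta}k(\omega_q)}{2\pi\sqrt N}
\Big[\int e^{-Q(y,\eta)/2}\rd y+o(1)\Big],
\end{equation*}
and the cell $-q$ contributes the complex conjugate. It follows that
$\sqrt{2\pi Nv}\,f\to1$ and $N(f'/f)^2=o(a_q)$, while
\begin{equation}
NB_N'(\mu_N+t)=-\frac1v-\Lambda_Na_q\cos(\omega_qt+\theta_N)+o(a_q)
\label{res}
\end{equation}
uniformly for bounded $t$. Here $\theta_N$ is a phase and
$c\le\Lambda_N\le C$. Since $a_q/N\to0$, (\ref{TB}) applies. The period
$2\pi/\omega_q$ tends to zero, so $N\,\rd T_N/\rd U$ varies by at least
$ca_q$ in any fixed neighborhood of $U_N$. Choosing the energy alternately at
a maximum and at a minimum produces a sequence along which it does not
converge. If $a_q$ is unbounded we can take $a_q\to\infty$, and then
(\ref{res}) has both signs. This proves (IV).

The condition $a_q\to0$ holds for almost every $\lambda$ and for every
algebraic irrational. On the other hand, $a_q$ is unbounded for a dense
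$G_\delta$ set of $\lambda$. In terms of the exponent
$\limsup_qq^{-1}\ln(1/\|q\lambda\|)$ the transition takes place at the value
$\kappa$, and (\ref{aq}) decides the borderline as well.

The picture that emerges is the following.

Temperature in KN-thermostatistics need not increase with energy. For
$\alpha<1$ it does so for all spectra precisely under the condition
(\ref{crit}), and for $\alpha>1$ no KN-function guarantees it. In the
extensive theory the heat capacity is positive on one side of
$T=1/\alpha\beta_0$. On the other side, additivity of entropy and energy is
not enough to produce a limiting temperature. A classical finite-range spin
system has one exactly when its excitation energies are incommensurate. For
the Ising chain with $\alpha<1$, a limiting specific heat requires in
addition that $h/2J$ is not too well approximated by rationals.

The oscillations do not decay with $N$, but they can be small. For
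$\alpha<1$, (\ref{Khat}) shows that their amplitude is exponentially small in
$1/\ell$ as $\ell\to0$. We have not computed the limit of $T_N$ at energies
where the slope of $s$ lies outside $\cB$. Nor have we extended (IV) to
$\alpha>1$, where $\hat K$ decays only as a power, or to higher dimensions.

Finally, some related work should be distinguished from the above. Wada
\cite{Wada} reduced thermodynamic stability for Tsallis' entropy to
positivity of the heat capacity. Oscillations and steps have been seen in
finite Ising chains in Tsallis and R\'enyi statistics without KN-averages
\cite{Andrade,IM}; the steps found in \cite{IM} disappear as $N\to\infty$.
Deriving ratio limits from local patterns is an idea of Kesten \cite{Kesten},
adapted to random fields in \cite{HK}, and conditioning on a sublattice to
bound characteristic functions is familiar from local limit theorems
\cite{DT}. We use both only as tools. The exponent of rational approximation
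that appears after (IV) also governs the sharp spectral transition of the
almost Mathieu operator \cite{AYZ}.

\end{document}
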